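# The distance from an orbit to the convex hull of its extreme points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sukochev and Zanin, and then Kalton, Sukochev and Zanin, determined when an orbit in a fully symmetric space is the closed convex hull of its extreme points. Most of their criteria assume a Fatou norm. We compute the Hausdorff distance between the two sets. For a Fatou norm it is exactly $\varphi(x)$ for the full orbit and exactly $2\varphi(x)$ for the doubly stochastic orbit, where $\varphi$ is the dilation functional. For the full orbit we also give an exact formula in every fully symmetric space. Finally, we show that the Fatou hypothesis can be removed from the criterion for positive orbits, but not from the criterion for full orbits, nor from the Sukochev–Zanin theorem on traces that are not fully symmetric.

## 1. Introduction

### Setting

Let $I$ be $(0,1)$, $(0,\infty)$ or $\mathbb N$. We extend functions on $(0,1)$ by zero and regard sequences as step functions on $(0,\infty)$. Write $z^*$ for the decreasing rearrangement of $|z|$. Write $y\prec\prec x$ if $\int_0^ty^*\le\int_0^tx^*$ for all $t>0$.

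Let $E$ be a real *fully symmetric* Banach space on $I$: if $x\in E$ and $y\prec\prec x$, then $y\in E$ and $\|y\|_E\le\|x\|_E$. We exclude the separable case $E=\ell_1$. The norm is a *Fatou norm* if $0\le z_k\uparrow z\in E$ implies $\|z_k\|_E\uparrow\|z\|_E$. The *integrable case* is the case where $I$ is an interval and $E\subset L_1$. It includes every space on $(0,1)$.

For $0\le x\in E$, consider the orbits
$$\Omega(x)=\{y\in E:y\prec\prec x\},\qquad \Omega_+(x)=\{y\in\Omega(x):y\ge0\},$$
and, in the integrable case,
$$\Omega'(x)=\{y\in\Omega_+(x):\|y\|_1=\|x\|_1\}.$$
Let $Q(x)$, $Q_+(x)$, $Q'(x)$ be the norm-closed convex hulls of their extreme points. By [KSZ, SZ1],
$$Q(x)=\overline{\operatorname{conv}}\{z\in E:z^*\le x^*\},\qquad Q'(x)=\overline{\operatorname{conv}}\{0\le z\in E:z^*=x^*\}.$$
We study the Hausdorff distances
$$d(x)=\sup_{y\in\Omega(x)}\operatorname{dist}_E(y,Q(x)),\qquad d'(x)=\sup_{y\in\Omega'(x)}\operatorname{dist}_E(y,Q'(x)).$$

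To treat all cases together, define a normed space $G$ on $(0,\infty)$ by
$$\|z\|_G=\begin{cases}\|z^*\chi_{(0,1)}\|_E&\text{in the integrable case},\\ \|z\|_E&\text{if } I=(0,\infty),\ E\not\subset L_1,\\ \|Pz^*\|_E&\text{if } I=\mathbb N,\end{cases}$$
where $P$ averages over the intervals $(n-1,n]$. Put $\sigma_\lambda z(t)=z(t/\lambda)$ and $D_\lambda=\lambda^{-1}\sigma_\lambda$, and let
$$\varphi(z)=\lim_{\lambda\to\infty}\|D_\lambda z\|_G .$$
This is the dilation functional of [SZ1]. It is called $\varphi_{fin}$ there when $E\subset L_1(0,\infty)$.

A *symmetric functional* is a positive linear functional $f$ such that $f(y)=f(z)$ whenever $y,z\ge0$ and $y^*=z^*$. It is *fully symmetric* if $f(y)\le f(z)$ whenever $y,z\ge 0$ and $y\prec\prec z$. It is *singular* if it vanishes on $L_1\cap L_\infty$. Let $\mathcal S$ be the set of symmetric functionals on $E$ of norm at most one.

### Previously known results

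Braverman and Mekler [BM] proved that $\Omega(x)=Q(x)$ on $(0,1)$ if $\|\sigma_\lambda\|_{E\to E}=o(\lambda)$. The strongest later results known to me are the following.

* **Sukochev–Zanin [SZ1, §4].** In the integrable case, $\Omega'(x)=Q'(x)$ if and only if $\varphi(x)=0$. On either interval, $\varphi(x)=0$ implies $\Omega_+(x)=Q_+(x)$, and the converse holds for Fatou norms.
* **Kalton–Sukochev–Zanin [KSZ].** For Fatou norms, $\Omega(x)=Q(x)$ if and only if $\varphi(x)=0$.
* **Sukochev–Zanin [SZ2, Theorem 5]**, extending Kalton–Sukochev [KS1]. If a fully symmetric operator ideal with a Fatou norm has a nonzero positive singular trace, then it has one that is not fully symmetric. That paper also treats function spaces.

### New results

**Theorem 1.** *Suppose $E$ has a Fatou norm and $0\le x\in E$.*

*(a) We have $d(x)=\varphi(x)$. Moreover, there are $y\in\Omega_+(x)$ and a singular $f\in\mathcal S$ with $f(x)=0$ and $f(y)=\varphi(x)$.*

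*(b) In the integrable case, $d'(x)=2\varphi(x)$.*

*Both suprema are attained.*

For general norms a different functional is needed. Let $\mathcal D$ be the cone of nonnegative nonincreasing functions in $(L_1+L_\infty)(0,\infty)$. Define
$$\Phi(x)=\sup\Big\{\lim_{N\to\infty}\Big\|\sum_{n\ge N}D_nx_n\Big\|_G:\ x_n\in\mathcal D,\ \sum_{n\ge1}x_n\le x^*\Big\}.$$
All series of functions are summed pointwise. The tails decrease with $N$ and are submajorized by $D_Nx^*$. Hence the limit exists and $\Phi\le\varphi$.

**Theorem 2.** *Let $0\le x\in E$, with no Fatou assumption.*

*(a) We have*
$$d(x)=\Phi(x)=\sup\{f(y)-f(x):f\in\mathcal S,\ y\in\Omega_+(x)\}.$$
*The supremum is unchanged if we require $f(x)=0$. In particular, $\Omega(z)=Q(z)$ for all $0\le z\in E$ if and only if every symmetric functional on $E$ is fully symmetric.*

*(b) In the integrable case, $\varphi(x)\le d'(x)\le\varphi(x)+\Phi(x)\le2\varphi(x)$.*

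*(c) If $I$ is an interval, then $\Omega_+(x)=Q_+(x)$ if and only if $\varphi(x)=0$.*

**Theorem 3.** *On each $I$ there is a fully symmetric Banach space $E$ such that $\Phi\equiv0$ on $E$, while $\varphi(x)=1$ for some $x\in E$. In this space every orbit $\Omega(z)$ is the closed convex hull of its extreme points. Nonzero singular symmetric functionals exist, and every symmetric functional is fully symmetric.*

So the criterion of [KSZ] is false without a Fatou norm. Also, both constants in $\varphi\le d'\le2\varphi$ are attained on $(0,1)$.

These results transfer to operator ideals. For a sequence space $E\subset c_0$, symmetric functionals $f$ correspond bijectively to positive traces on the associated ideal, through $\tau(A)=f(s(A))$ for $A\ge0$ [SZ2, §3]. Here $s(A)$ is the sequence of singular values. Theorem 3 therefore shows that the Fatou hypothesis cannot be dropped from [SZ2, Theorem 5(iii)].

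Under that hypothesis, Theorem 1(a) gives the following extremal form of that result. For each $A\ge0$ in the ideal there are $0\le B\prec\prec A$ and a positive singular trace $\tau$, bounded by the norm on positive operators, with
$$\tau(A)=0,\qquad \tau(B)=\lim_{m\to\infty} m^{-1}\|A^{\oplus m}\|.$$

The main new tools are a splitting lemma (Lemma 4) and an averaging operator whose values are almost disjoint from $x$ (Lemma 6).

## 2. Preliminaries

All the quantities above depend only on $x^*$, so we take $x=x^*\ne0$. We write $X,Y,Z,V$ for the primitives of $x^*,y^*,z^*,v^*$ that vanish at $0$, and similarly with indices. Primitives are additive on $\mathcal D$. Hence submajorizations between elements of $\mathcal D$ may be summed or integrated.

We use the following standard inequalities [KPS, Ch. II]. If $z=z_1+\dots+z_K$ with $z_i\ge0$, then
$$Z(t)\le\sum_iZ_i(t)\le Z(Kt),\qquad z^*\le\sum_i\sigma_Kz_i^*. \tag{1}$$
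For arbitrary $y,z\in L_1+L_\infty$,
$$y^*-z^*\prec\prec y-z. \tag{2}$$

By (1), $G$ is a normed lattice whose norm is monotone for $\prec\prec$. It has a Fatou norm if $E$ does. On $E$ we have $\|\cdot\|_G\le\|\cdot\|_E$. Equality holds outside the integrable case, and always for functions whose support has measure at most one.

If $\mu\ge\lambda$, then $D_\mu z\prec\prec D_\lambda z$. Thus $\varphi(z)=\inf_\lambda\|D_\lambda z\|_G$. This is a seminorm on $G$ which is monotone for $\prec\prec$ and invariant under every $D_\lambda$.

The seminorm $\varphi$ vanishes on $L_1\cap L_\infty$. Indeed, $G$ contains a nonintegrable $u\in\mathcal D$, and for $z\in L_1\cap L_\infty$ and $\varepsilon>0$ we have $D_\lambda z\prec\prec\varepsilon u$ for large $\lambda$. If $1\in G$, as in the integrable case, then $\varphi$ vanishes on $L_\infty$, because $D_\lambda1=1/\lambda$.

We also use two published theorems.

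**Uniform submajorization** ([KS2, Theorems 5.4 and 6.3], as stated in [SZ2, §2]). *Let $h,x$ be nonnegative nonincreasing elements of $(L_1+L_\infty)(I)$. Suppose that for some $N\in\mathbb N$,*
$$\int_{Na}^bh\le\int_a^bx\qquad(0\le Na\le b), \tag{3}$$
*where $a,b$ are integers if $I=\mathbb N$. Then $(1-\varepsilon)h\in\operatorname{conv}\{z:z^*\le x\}$ for every $\varepsilon\in(0,1)$.*

**Ryff's theorem** ([BS, Ch. 2, §7]; it is elementary for sequences). *If $y^*(\infty)=0$, there are a set $S$ with $\operatorname{supp}y\subset S\subset I$ and a measure-preserving map $\gamma:S\to I$ such that $|y|=y^*\circ\gamma$ on $S$. If the support has finite measure, one can take $S=I$.*

**Reduction to decreasing $y$.** In upper bounds for $d$ and $d'$ it suffices to consider $y=y^*$. For $|\theta|\le1$, the map $z\mapsto\theta\,(z\circ\gamma)\chi_S$ is a contraction of $E$ that maps $Q(x)$ into itself. When $\theta=1$, it also maps $Q'(x)$ into itself. If $y^*(\infty)=0$, it sends $y^*$ to $y$ for a suitable $\theta$, and $\theta=1$ works when $y\ge0$.

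If $y^*(\infty)>0$, apply Ryff's theorem with $S=I$ to $y\chi_{\{|y|>(1+\varepsilon)y^*(\infty)\}}$. Then $|y|\le(1+\varepsilon)y^*\circ\gamma$, so such a map sends $y^*$ to $y/(1+\varepsilon)$. Now let $\varepsilon\to0$.

## 3. The upper bound

**Lemma 4.** *Let $x,y\in\mathcal D$ and $y\prec\prec x$. There are $x_n,y_n\in\mathcal D$, $n\ge1$, such that*

1. *$\sum_nx_n\le x$ and $\sum_ny_n=y$;*
2. *$y_n\prec\prec D_nx_n$ for $n\ge2$;*
3. *for each $N\ge2$, the function $h_N=\sum_{n<N}y_n$ satisfies (3) with that $N$.*

*Proof.* Put $e_s=s^{-1}\chi_{(0,s)}$, so that $D_\lambda e_s=e_{\lambda s}$. Suppose first that $x=\sum_i\mu_ie_{s_i}$ and $y=\sum_j\nu_je_{t_j}$ are finite sums with nonnegative coefficients.

*Step 1: a coupling.* We claim that there are $\pi_{ij}\ge0$ with
$$\sum_i\pi_{ij}=\nu_j,\qquad\sum_j\pi_{ij}\le\mu_i,\qquad\sum_j\frac{\pi_{ij}}{t_j}\le\frac{\mu_i}{s_i}. \tag{4}$$
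This is a finite form of the Blackwell–Strassen coupling theorem, and we include the proof.

The nonnegative matrices satisfying the first condition form a compact convex set. If none of them satisfies the other two, separation gives $\alpha_i,\beta_i\ge0$ such that $g(r)=\min_i(\alpha_i+\beta_ir)$ satisfies
$$\sum_j\nu_jg(1/t_j)>\sum_i\mu_i(\alpha_i+\beta_i/s_i)\ge\sum_i\mu_ig(1/s_i).$$
The function $g$ is nonnegative, nondecreasing, concave and piecewise affine on $[0,\infty)$. On any compact subinterval of $(0,\infty)$ it is therefore a nonnegative linear combination of functions $r\mapsto\min(1,tr)$ with $t>0$. This contradicts
$$\sum_j\nu_j\min(1,t/t_j)=Y(t)\le X(t)=\sum_i\mu_i\min(1,t/s_i).$$

*Step 2: the finite case.* Let $n(i,j)=\max(1,\lfloor t_j/s_i\rfloor)$, and put
$$x_n=\sum_{n(i,j)=n}\pi_{ij}e_{s_i},\qquad y_n=\sum_{n(i,j)=n}\pi_{ij}e_{t_j}.$$
Properties 1 and 2 are immediate.

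For property 3, fix $i$ and let $h=\sum_{j:\,t_j<Ns_i}\pi_{ij}e_{t_j}$. This function is nonincreasing and vanishes beyond $Ns_i$. By (4), $h\le\mu_i/s_i$ and $\int h\le\mu_i$. We claim that
$$\int_{Na}^bh\le\int_a^b\mu_ie_{s_i}.$$
If $a\ge s_i$, the left side is zero. If $b\le s_i$, use $h\le\mu_i/s_i$. If $a<s_i<b$, monotonicity gives $\int_{Na}^{Ns_i}h\le(1-a/s_i)\mu_i$, which equals the right side. Summing over $i$ proves property 3.

*Step 3: the general case.* Average $x$ and $y$ over the intervals $((l-1)/k,l/k]$, $1\le l\le k^2$, and set them equal to zero beyond $k$. The resulting primitives satisfy $Y^{(k)}\le X^{(k)}\le X$ and converge pointwise to $Y$ and $X$ respectively. Apply Step 2 for each $k$.

The primitives $X_n^{(k)},Y_n^{(k)}$ are concave, nondecreasing and between $0$ and $X$, hence equicontinuous. Along a diagonal subsequence they converge to the primitives of some $x_n,y_n\in\mathcal D$. Properties 2 and 3 pass to the limit. So does monotonicity of $X^{(k)}-\sum_{n<N}X_n^{(k)}$, which gives $\sum_n x_n\le x$. Finally, properties 1 and 2 in the finite case give
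$$0\le Y^{(k)}(t)-\sum_{n<N}Y_n^{(k)}(t)\le X(t/N).$$
Let $k\to\infty$ and then $N\to\infty$. This gives $\sum_n y_n=y$. ∎

**Proposition 5.** $d(x)\le\Phi(x)$.

*Proof.* Let $y=y^*\in\Omega(x)$ and apply Lemma 4. Put $w_N=y-h_N$. Then $w_N\prec\prec\sum_{n\ge N}D_nx_n$, so $\limsup_N\|w_N\|_G\le\Phi(x)$.

Suppose $I$ is an interval. Then $h_N\in Q(x)$ by uniform submajorization. In the integrable case, $\|w_N\|_1\to0$ by dominated convergence. Both the $L_1$ and the $L_\infty$ norms of $w_N\chi_{(1,\infty)}$ are at most $\|w_N\|_1$, so $\|w_N\|_E\le\|w_N\|_G+o(1)$. In the nonintegrable case $G=E$. In either case,
$$\limsup_N\|y-h_N\|_E\le\Phi(x). \tag{5}$$

If $I=\mathbb N$, then $Ph_N\in Q(x)$ by uniform submajorization, and $\|y-Ph_N\|_E=\|w_N\|_G$. ∎

## 4. The lower bound

Partial averaging operators were used for this problem in [BM, SZ1]. The next lemma chooses the partition so that the averages are almost disjoint from $x$, while the ratios of consecutive nodes stay bounded.

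**Lemma 6.** *Let $x\in\mathcal D$ and let $L\ge2$ be an integer. There are $\Lambda\ge1$ and a map $T:\mathcal D\to\mathcal D$ such that every $z\in\mathcal D$ with $z\prec\prec x$ satisfies*
$$D_\Lambda z\prec\prec Tz\prec\prec z,\qquad (Tz)\wedge(Lx)\prec\prec\frac3L\,x .$$

*Proof.* Put $m=L^4$ and $R=L^m$. Call $i\in\mathbb Z$ *fast* if $X(R^{i+1})>L^2X(R^i)$, and *slow* otherwise.

For each $i$ we select one of the $m$ intervals $(R^iL^{l-1},R^iL^l)$, $1\le l\le m$, and write it as $W_i=(c_i/L,c_i)$. For fast $i$, select the last one, so that $c_i=R^{i+1}$. For slow $i$, select one on which the integral of $x$ is smallest. Then
$$R^{i-1}<c_{i-1}\le R^i\le c_i/L<c_i\le R^{i+1}.$$

Let $v=Tz$ be obtained by averaging $D_{R^2}z$ over each interval $(c_{i-1},c_i]$. Then $v\in\mathcal D$ and $V(c_i)=Z(c_i/R^2)$. For $t\in(c_{k-1},c_k]$,
$$Z(t/R^4)\le V(c_{k-1})\le V(t)\le V(c_k)\le Z(R^{k-1})\le Z(t). \tag{6}$$
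This proves the first assertion, with $\Lambda=R^4$.

The function $u=v\wedge Lx$ is nonincreasing, so it remains to show that $\int_0^tu\le3X(t)/L$. Fix $t\in(c_{k-1},c_k]$ and split $(0,t)$ into three parts.

*Outside all the $W_i$.* The function $v$ is constant on $(c_{i-1},c_i)$, and the part of this interval outside $W_i$ has relative length at most $1/L$. By (6), the contribution is at most $V(c_k)/L\le X(t)/L$.

*Inside the fast $W_i$.* If this part is nonempty, let $i$ be the largest fast index with $c_i/L<t$. By (6), fastness and concavity of $X$, the contribution is at most
$$V(c_i)\le X(R^i)\le L^{-2}X(c_i)\le L^{-1}X(c_i/L)\le X(t)/L.$$

*Inside the slow $W_i$.* If this part is nonempty, let $i$ be the largest slow index with $c_i/L<t$. By $u\le Lx$ and the choice of the slow intervals, the contribution is at most
$$\frac LmX(R^{i+1})\le\frac{L^3}mX(R^i)\le X(t)/L.\qquad∎$$

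We construct functionals from the logarithmic means of [SZ2, §4]. For $z\in G$ and an integer $J\ge2$, put
$$M_Jz(t)=\frac{Z(t)-Z(t/J)}{t\log J}=\frac1{\log J}\int_1^JD_sz^*(t)\,\frac{ds}s .$$
The second expression shows that $M_Jz\in\mathcal D$ and
$$D_Jz^*\prec\prec M_Jz\prec\prec z,\qquad M_Jz\le\sigma_Jz^*. \tag{7}$$
Fix a free ultrafilter $\mathcal U$ on $\mathbb N$.

**Lemma 7.** *Let $g_J$, $J\geq 2$, be positive functionals on $G$ of norm at most one. The formula $f(z)=\lim_{\mathcal U}g_J(M_Jz)$, $z\ge0$, extends to a symmetric functional on $G$ with $|f(z)|\le\varphi(z)$.*

*Proof.* On the positive cone, $f$ is nonnegative and positively homogeneous, and it depends only on $z^*$.

Let $z=z_1+z_2$ with $z_i\ge0$, and put $\Delta=Z_1+Z_2-Z$. By (1), $0\le\Delta(t)\le Z(2t)-Z(t)\le tz^*(t)$. Hence
$$|M_Jz_1+M_Jz_2-M_Jz|(t)=\frac{|\Delta(t)-\Delta(t/J)|}{t\log J}\le\frac{z^*(t)+D_Jz^*(t)}{\log J}.$$
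The right side has norm at most $2\|z\|_G/\log J$. So $f$ is additive on the positive cone and extends linearly.

For $J\ge K$ we have $M_Jz\prec\prec\frac{\log K}{\log J}z^*+D_Kz^*$. Thus $|f(z)|\le f(|z|)\le\|D_Kz\|_G$ for every $K$. ∎

Every positive element of a normed lattice has a positive norming functional. Taking $g_J$ to norm $M_Jx$ and using (7), we recover a fact from [SZ2]:
$$\text{there is a symmetric functional } f\text{ on }G\text{ with } |f|\le\varphi\text{ and } f(x)=\varphi(x). \tag{8}$$

**Proposition 8.** *Let $x_n\in\mathcal D$ satisfy $\sum_n x_n\le x$, and let $c=\lim_N\|\sum_{n\ge N}D_nx_n\|_G$. There are $y\in\mathcal D$ with $y\prec\prec x$ and a symmetric functional $f$ on $G$ such that*
$$|f|\le\varphi,\qquad f(x)=0,\qquad f(y)\ge c.$$
*If every $x_n$ lies in $L_1\cap L_\infty$, then also $\varphi(y\wedge x)=0$.*

*Proof.* For $j\ge1$, let $T_j,\Lambda_j$ be given by Lemma 6 with $L=2^j$. Choose integers $n_1<n_2<\cdots$ with $n_j\ge j\Lambda_j$. Put
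$$z_j=\sum_{n_j\le n<n_{j+1}}x_n,\qquad r_J=\sum_{j\ge J}T_jz_j,\qquad y=r_1 .$$
Then $r_J\le y\prec\prec x$.

For $j\ge J$ we have
$$\sum_{n_j\le n<n_{j+1}}D_nx_n\prec\prec D_{J\Lambda_j}z_j\prec\prec D_JT_jz_j.$$
Summing over $j\geq J$ gives $\|D_Jr_J\|_G\ge c$. Also, by Lemma 6,
$$r_J\wedge Jx\le\sum_{j\ge J}(T_jz_j)\wedge(2^jx)\prec\prec6\cdot2^{-J}x. \tag{9}$$

Fix $J\ge2$. Put $a=M_Jr_J$, $b=M_Jx$ and $A=\{a>Jb\}$. By (7), $c\le\|a\|_G\le\|x\|_G$ and
$$a\chi_{A^c}\le a\wedge Jb\le\sigma_J(r_J\wedge Jx).$$
Since $\|\sigma_J\|_{G\to G}\le J$, (9) gives
$$\|a\chi_A\|_G\ge c-6J2^{-J}\|x\|_G.$$
Let $g$ be a positive functional of norm at most one with $g(a\chi_A)=\|a\chi_A\|_G$, and set $g_J(z)=g(z\chi_A)$. Then
$$g_J(M_Jy)\ge g_J(a)\ge c-6J2^{-J}\|x\|_G,\qquad g_J(M_Jx)\le\frac{g_J(a)}J\le\frac{\|x\|_G}J .$$
Lemma 7 now gives the required $f$.

If every $x_n$ lies in $L_1\cap L_\infty$, then so does $y-r_J$. Since $y\wedge x\le(y-r_J)+r_J\wedge x$, (9) gives $\varphi(y\wedge x)\le6\cdot2^{-J}\|x\|_G$ for every $J$. ∎

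## 5. The full orbit

**Proof of Theorem 2(a).** If $f\in\mathcal S$ and $z^*\le x$, then $f(z)\le f(|z|)=f(z^*)\le f(x)$. So $f\le f(x)$ on $Q(x)$. With Proposition 5, this gives
$$f(y)-f(x)\le\operatorname{dist}(y,Q(x))\le d(x)\le\Phi(x)\qquad(y\in\Omega_+(x)). \tag{10}$$

Conversely, take any sequence $(x_n)$ in the definition of $\Phi(x)$, and let $c,y,f$ be as in Proposition 8. Put $\tilde y=y\chi_{(0,1)}$, $y$ or $Py$, according as $I=(0,1)$, $(0,\infty)$ or $\mathbb N$. Then $\tilde y\in\Omega_+(x)$.

We also have $\varphi(y-\tilde y)=0$. For $I=(0,1)$, the difference is bounded. For $I=\mathbb N$, the function $y$ is bounded and monotone, so $y-Py\in L_1\cap L_\infty$.

Thus $f|_E\in\mathcal S$ is singular, $f(x)=0$ and $f(\tilde y)\ge c$. Taking the supremum over $(x_n)$ proves the formulas. The last assertion follows because positive functionals on a Banach lattice are bounded. ∎

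**Proof of Theorem 1(a).** Put $x_0=x-x(\infty)$. Then $\varphi(x_0)=\varphi(x)$, since $x(\infty)>0$ forces $1\in G$. Let
$$u_k=x_0\wedge k-x_0\wedge k^{-1}\qquad(k\ge1).$$
These functions lie in $L_1\cap L_\infty$ and increase from $u_1=0$ to $x_0$. Moreover, $u_l-u_k\in\mathcal D$ for $l>k$.

For all $n$ and $k$,
$$\|D_n(x_0-u_k)\|_G\ge\varphi(x_0-u_k)=\varphi(x).$$
Since the norm is Fatou, we can choose $1=k_0<k_1<\cdots$ so that $x_n=u_{k_n}-u_{k_{n-1}}$, $n\ge1$, satisfies $\|D_nx_n\|_G\ge\varphi(x)-1/n$. For this sequence, $c=\varphi(x)$. Hence $d(x)=\Phi(x)=\varphi(x)$.

Proposition 8, together with $f(y)\le\varphi(y)\le\varphi(x)$, gives $y\in\mathcal D$ and $f$ with
$$y\prec\prec x,\qquad f(x)=0,\qquad f(y)=\varphi(y)=\varphi(x),\qquad\varphi(y\wedge x)=0. \tag{11}$$
The corresponding $\tilde y$ has $f(\tilde y)=\varphi(x)$. By (10), it attains the distance $d(x)$. ∎

## 6. The doubly stochastic orbit

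In this section we are in the integrable case. Let $C=\operatorname{conv}\{0\le z\in E:z^*=x\}$, which is dense in $Q'(x)$. If $v\in C$ is a convex combination of $K$ such functions, then (1) gives
$$D_Kx\prec\prec v,\qquad v^*\le\sigma_Kx. \tag{12}$$

**Proof of Theorem 2(b).** *Lower bound.* Replace $x$ on $(0,1)$ by its mean there. This gives a bounded $y\in\Omega'(x)$. By (12), every $v\in C$ satisfies
$$\|y-v\|_E\ge\varphi(y-v)=\varphi(v)\ge\varphi(x).$$

*Upper bound.* If $x$ is bounded, then $\varphi(x)=0$, and $d'(x)=0$ by the theorem of [SZ1] quoted in §1. So assume that $x$ is unbounded. Then $\|\chi_{(0,\delta)}\|_E\le\|x\|_E/x(\delta)\to0$ as $\delta\to0$.

Let $y=y^*\in\Omega'(x)$. Fix $m\in\mathbb N$ and $0<\delta<1/(2m+2)$. Take $h=(1-1/N)h_N$, with $h_N$ as in the proof of Proposition 5. By (5) and dominated convergence, for large $N$,
$$0\le h\le y,\qquad\|y-h\|_E\le\Phi(x)+\delta,\qquad\|y-h\|_1\le\delta^2 .$$
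By uniform submajorization, $h$ is a convex combination of functions $z$ with $z^*\le x$. By Ryff's theorem, each such $|z|$ is dominated by a nonnegative function with rearrangement $x$. Hence $h\le v$ for some $v\in C$. Since $\|v\|_1=\|y\|_1$, we have $\|v-h\|_1\le\delta^2$.

The set $A=\{v-h>\delta\}$ has measure at most $\delta$. Put $h'=v\chi_{A^c}+h\chi_A$. Both the $L_1$ and $L_\infty$ norms of $h'-h$ are at most $\delta$. So $\|h'-h\|_E\le c_E\delta$, where $c_E$ depends only on $E$.

Write $h'=\theta v$, with $0\le\theta\le1$ and $\theta=1$ off $A$. The functions $n^{-1}\sum_{l=1}^n\chi_{\{\theta\ge l/n\}}$ converge uniformly to $\theta$. Thus $h'$ lies in the closed convex hull of the functions $v\chi_{B^c}$ with $B\subset A$.

Fix such a $B$. We spread the mass of $v$ on $B$ over $m$ other sets, as in [SZ1, §3]. The set $(0,1)\cap\{v\le2\|x\|_1\}$ has measure at least $1/2$. It therefore contains disjoint sets $B_1,\dots,B_m$, each of measure $|B|$ and disjoint from $B$. Let $\tau_k$ be a measure-preserving involution that exchanges $B$ with $B_k$ and fixes all other points. Then
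$$v'=\frac1m\sum_{k=1}^m v\circ\tau_k\in C.$$

The difference $v'-v\chi_{B^c}$ lies between $0$ and $2\|x\|_1$ on $B$. It equals $(v\circ\tau_k-v)/m$ on $B_k$, and it vanishes elsewhere. The function $m^{-1}\sum_k(v\circ\tau_k)\chi_{B_k}$ is supported in $(0,1)$, and its rearrangement is $D_m(v\chi_B)^*\prec\prec D_mx$. Therefore
$$\operatorname{dist}(v\chi_{B^c},C)\le2\|x\|_1\|\chi_{(0,\delta)}\|_E+\frac{\|x\|_E}m+\|D_mx\|_G .$$
Distance to a convex set is convex and continuous, so $h'$ obeys the same bound. Finally, $\|y-h'\|_E\le\Phi(x)+(1+c_E)\delta$. Letting $\delta\to0$ and then $m\to\infty$ gives $\operatorname{dist}(y,C)\le\Phi(x)+\varphi(x)$. ∎

**Proof of Theorem 1(b).** By Theorem 2(b), it suffices to find a point of $\Omega'(x)$ at distance at least $2\varphi(x)$ from $C$.

Take $y$ from (11). Choose $\kappa\ge0$ with $\int_0^1\max(y,\kappa)=X(1)$. On $[0,1]$, the primitive of $\max(y,\kappa)$ first agrees with $Y$ and is then affine, ending at $X(1)$. By concavity of $X$, it lies below $X$. Hence
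$$y'=\max(y,\kappa)\chi_{(0,1)}+x\chi_{(1,\infty)}\in\Omega'(x).$$
The difference $y'-y$ is bounded, so $\varphi(y'-y)=0$.

Let $v\in C$. By (12), $y\wedge v^*\le\sigma_K(y\wedge x)$, so $\varphi(y\wedge v^*)=0$. Now use (2) and the identity $|y-v^*|=y+v^*-2(y\wedge v^*)$:
$$\|y'-v\|_E\ge\varphi(y-v)\ge\varphi(y-v^*)=\varphi(y+v^*).$$
We have $D_Ky\prec\prec y$ and $D_Ky\prec\prec D_Kx\prec\prec v^*$. Adding these gives
$$\varphi(y+v^*)\ge2\varphi(D_Ky)=2\varphi(x).\qquad∎$$

## 7. The positive orbit

**Proof of Theorem 2(c).** Sufficiency is proved in [SZ1] without a Fatou assumption. For necessity, suppose that $\Omega_+(x)=Q_+(x)$ and $\varphi(x)>0$.

Every extreme point $v$ of $\Omega_+(x)$ has $v^*=x\chi_{(0,\beta)}$ for some $0\le\beta\le\infty$ [SZ1, Appendix]. Take $f$ from (8). It vanishes on $L_1\cap L_\infty$, so $\kappa=f(x\chi_{(0,\beta)})$ does not depend on $\beta\in(0,\infty)$.

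*Case $\kappa>0$.* Every extreme point satisfies $\kappa\|v\|_E\le\|x\|_Ef(v)$. By convexity and continuity, so does every $v\in Q_+(x)$. This fails for $v=(x\wedge1)\chi_{(0,1)}\in\Omega_+(x)$, which is nonzero and has $f(v)=0$.

*Case $\kappa=0$.* If $1\in G$, then $f$ vanishes on $L_\infty$ and $f(x)=\kappa=0$, a contradiction. Hence $1\notin G$. This means that $I=(0,\infty)$, $G=E$ and $x(\infty)=0$.

Let $\rho(v)$ be the distance from $v$ to the subspace of functions in $E$ whose support has finite measure. Each extreme point has either $\rho(v)=0$ or $f(v)=f(x)$. By convexity and continuity,
$$f(x)\rho(v)\le\|x\|_Ef(v)\qquad(v\in\Omega_+(x)). \tag{13}$$

The sequence $x\chi_{(0,n)}$ is not Cauchy in $E$, since otherwise it would converge to $x$ and give $f(x)=0$. So there are $\delta>0$ and disjoint intervals $J_k$ tending to infinity with $\|x\chi_{J_k}\|_E\ge\delta$.

For an infinite set $A\subset\mathbb N$, put $v_A=\sum_{k\in A}x\chi_{J_k}\in\Omega_+(x)$. If $u\in E$ is supported in a set $S$ of finite measure, then for $k\in A$,
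$$\|v_A-u\|_E\ge\|x\chi_{J_k\setminus S}\|_E\ge\delta-x(\inf J_k)\|\chi_S\|_E .$$
Letting $k\to\infty$ gives $\rho(v_A)\ge\delta$. By (13), $f(v_A)\ge\delta f(x)/\|x\|_E>0$.

However, $\mathbb N$ contains infinitely many disjoint infinite sets $A$, and the corresponding values $f(v_A)$ sum to at most $f(x)$. This is a contradiction. ∎

## 8. The counterexample

Fully symmetric spaces with no equivalent Fatou norm were constructed in [SSS]. Norms formed by adding a singular term to a Marcinkiewicz norm appear in [KS2, p. 83] and [H]. We use a singular term that is lower semicontinuous but unbounded for the Marcinkiewicz norm.

**Proof of Theorem 3.** Put $t_k=4^{-k^2}$ if $I=(0,1)$, and $t_k=4^{k^2}$ otherwise. For $z\in(L_1+L_\infty)(0,\infty)$ and $s>0$, define
$$q(z)=\sup_{t>0}\frac{Z(t)}{\sqrt t},\qquad p_s(z)=\lim_{k\to\mathcal U}\frac{Z(st_k)}{\sqrt{t_k}},\qquad p(z)=\sup_{s>0}p_s(z)=\lim_{s\to\infty}p_s(z).$$
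Let $E$ consist of the functions on $I$ for which $\|z\|_E=q(z)+p(z)$ is finite.

*The space is fully symmetric and complete.* Both $q$ and $p$ are subadditive and monotone for $\prec\prec$. The Marcinkiewicz space $\{q<\infty\}$ on $I$ is complete. Each seminorm $p_s\le\sqrt s\,q$ is continuous on it, so $p$ is lower semicontinuous. An $E$-Cauchy sequence $(z_n)$ therefore has a $q$-limit $z$, and
$$p(z-z_n)\le\liminf_lp(z_l-z_n)\to0\qquad(n\to\infty).$$

*An element with $\varphi(x)=1$.* Let $x=\sum_{k\ge1}t_k^{-1/2}\chi_{(0,t_k)}$. Then
$$\frac{X(t)}{\sqrt t}=\sum_l\min\Big(\sqrt{t/t_l},\sqrt{t_l/t}\Big)\le4.$$
In $X(st_k)/\sqrt{t_k}$, the $k$th term equals $\min(s,1)$. The other terms sum to at most $\max(s,1)\sum_{l\ne k}2^{-|k^2-l^2|}$, which tends to $0$. So $p_s(x)=\min(s,1)$. It follows that $x\in E$ and that $p(D_\lambda x)=1$ for every $\lambda$. If $I\ne(0,1)$, then $x\notin L_1$.

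For every $w\in\mathcal D$ we have
$$p(w)\le\|w\|_G\le q(w)+p(w). \tag{14}$$
The upper bound holds because $w\chi_{(0,1)}\prec\prec w$ and $Pw\prec\prec w$. The lower bound holds because $p(w\chi_{(0,1)})=p(w)$ when $t_k\to0$, and $p(Pw)=p(w)$ when the $t_k$ are integers. Since $q(D_\lambda x)=\lambda^{-1/2}q(x)$, (14) gives $\varphi(x)=1$.

*The functional $\Phi$ vanishes.* Let $z\in E$, and let $z_n\in\mathcal D$ satisfy $\sum_n z_n\le z^*$. Each $p_s$ is finitely additive on $\mathcal D$, and hence so is $p$. Consequently,
$$\sum_np(z_n)\le p(z)<\infty.$$
Put $w_N=\sum_{n\ge N}D_nz_n$. Since $w_N\prec\prec D_Nz^*$, we have $q(w_N)\le N^{-1/2}q(z)$. For $M>N$,
$$p_s(w_N)=\sum_{N\le n<M}p_s(D_nz_n)+p_s(w_M)\le\sum_{n\ge N}p(z_n)+\sqrt{s/M}\,q(z).$$
Let $M\to\infty$ and then $s\to\infty$. This gives $p(w_N)\le\sum_{n\ge N}p(z_n)\to0$. By (14), $\|w_N\|_G\to0$. Hence $\Phi(z)=0$.

By Theorem 2(a), every orbit $\Omega(z)$ equals $Q(z)$, and every symmetric functional on $E$ is fully symmetric. By (8), a nonzero singular symmetric functional exists. ∎
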